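# Tidal heating and torquing of a Kerr black hole to cubic order in the tidal field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spin-down and area growth of a Kerr black hole in a stationary quadrupolar tidal field through cubic order in the field, for any subextremal spin and any orientation. The cubic terms enter at next-to-next-to-leading order in the ratio of the black-hole mass to the external radius of curvature. They are the terms of that order that linear perturbation theory cannot supply. We write the torque as a conserved flux built from two scalar potentials, one of which obeys the Toda equation, and we find both in closed form at second order. In the frame that moves and precesses with the hole, the cubic torque is a single invariant with coefficient $\tfrac29M^7\chi^2(4-3\chi^2)$, where $M$ is the mass and $\chi$ the dimensionless spin. It is odd under reversal of the spin, and it vanishes for aligned-spin binaries.

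## I. Introduction

A rotating black hole (BH) in a nonaxisymmetric tidal field exchanges angular momentum with its surroundings and gains horizon area [1]. In a binary, these horizon fluxes shift the phase of the gravitational waves. They are usually computed as a series in $M/\mathcal R$, where $\mathcal R$ is the radius of curvature of the external spacetime.

Poisson [2] obtained the leading torque, of order $M^5/\mathcal R^4$. Chatziioannou, Poisson and Yunes [3,4] extended the calculation to order $M^6/\mathcal R^5$. Saketh *et al.* [5] recomputed that order and reconciled it with the test-mass limit [6]. Saketh, Zhou and Ivanov [7] then matched the dissipative response at next-to-next-to-leading order in the frequency; see also [8].

All of this work rests on the linear Teukolsky equation, so its fluxes are bilinear in the tidal moments. But the quadrupole tide itself has dimensionless size $M^2/\mathcal R^2$. At order $M^7/\mathcal R^6$ the torque therefore also contains cubic terms, which require second-order perturbation theory. Nonlinear stationary tides have been studied for Schwarzschild BHs [9–11] and for axisymmetric distortions of Kerr [12], where the fluxes vanish. Seraj [13] has derived general third-order flux formulas, which take a bulk solution as input. To our knowledge, the cubic terms have not been evaluated.

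The purpose of this paper is to evaluate them. Let $\mathcal E_{ab}$ and $\mathcal B_{ab}$ be the electric and magnetic tidal moments, defined precisely in Sec. III, and let $s^a$ be the direction of the spin. Our main result is that, for a quadrupolar tide that is stationary in the frame of the hole,

$$
\dot J=\dot J^{(4)}+\dot J^{(6)},\qquad \dot A=-\frac{8\pi\chi}{\sqrt{1-\chi^2}}\,\dot J,\qquad \dot M=0, \tag{1}
$$

up to quartic terms. Here

$$
\dot J^{(4)}=-\frac{2M^5\chi}{45}\Big[8(1+3\chi^2)(E_1+B_1)-3(4+17\chi^2)(E_2+B_2)+15\chi^2(E_3+B_3)\Big] \tag{2}
$$

is Poisson's result, with $E_1=\mathcal E_{ab}\mathcal E^{ab}$, $E_2=|\mathcal Es|^2$, $E_3=(s\cdot\mathcal Es)^2$, and likewise for $B_i$. The new term is

$$
\dot J^{(6)}=\frac29M^7\chi^2(4-3\chi^2)\,(T_E+T_B), \tag{3}
$$

where, in matrix notation,

$$
\begin{aligned}
T_E&=s\cdot(\mathcal Es\times\mathcal E^2s),\\
T_B&=\tfrac13\,s\cdot\big[\mathcal Es\times\mathcal B^2s+\mathcal Bs\times(\mathcal{EB}+\mathcal{BE})s\big].
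\end{aligned} \tag{4}
$$

The calculation splits the tide into its two chiral parts, $z_{ab}=\mathcal E_{ab}+i\mathcal B_{ab}$ and $\bar z_{ab}$. With only one part present, the metric is of one-sided type D. Przanowski and collaborators [14] reduced such metrics to the Toda equation, and Tod [15] rederived the reduction and wrote Kerr in this form. Goodenbour and Mason [16] have recently studied stationary fields on these backgrounds. The other chiral part is described by a scalar that measures the departure from this class, in the spirit of the Simon–Mars tensor [17]. The form of our second-order solution was suggested by the symmetries of the Toda hierarchy found by Takasaki and Takebe [18].

Section II expresses the torque in terms of two potentials, and Sec. III defines the tidal moments. Section IV solves for the potentials, and Sec. V evaluates the fluxes. Sections VI and VII treat slow rotation and applications, and Sec. VIII concludes. Two appendices establish regularity and identify the mass and spin.

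We set $G=c=1$ and $J=aM=\chi M^2$, with $0<\chi<1$ and $\mathbf a=as$. We use ingoing Kerr coordinates $(v,r,\theta,\psi)$, and $\phi$ is the Boyer–Lindquist azimuth. An overdot is $d/dv$, and coordinate subscripts denote partial derivatives.

## II. The Ernst formalism and the small-hole approximation

### A. Stationary tides

We expand the metric in powers of the tide and require it to be smooth on and outside the future horizon. As is usual in BH perturbation theory, we assume that this expansion exists and do not discuss its convergence.

The tide is called stationary if, in a frame that moves and precesses with the hole, the metric is independent of $v$ through second order. The one exception is the axisymmetric part of the second-order perturbation, which must drift as the hole spins down. That part will drop out of the calculation.

The perturbation is a polynomial in $z_{ab}$ and $\bar z_{ab}$, so we may treat these as independent complex parameters.

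### B. Field equations and chiral solutions

A stationary metric can be written as [19]

$$
ds^2=-f(dt+\mathcal A)^2+f^{-1}\gamma_{ij}dx^idx^j,\qquad f+i\omega=\frac{1-\Xi}{1+\Xi}, \tag{5}
$$

where $\omega$ is the twist potential and $\Xi$ the Ernst potential. Define

$$
Z=M/\Xi,\qquad \Lambda=Z\bar Z-M^2,\qquad p=2\bar Z/\Lambda .
$$

The vacuum Lagrangian is $\sqrt\gamma\,(R-2M^2\nabla Z\cdot\nabla\bar Z/\Lambda^2)/16\pi$. Its field equations are

$$
R_{ij}=\frac{2M^2}{\Lambda^2}\,\partial_{(i}Z\,\partial_{j)}\bar Z,\qquad \nabla^2Z=p\,\nabla Z\cdot\nabla Z, \tag{6}
$$

and the conjugate of the second equation.

Far from the hole the fields are analytic, so we may foliate by the complex spheres $Z=\text{const}$. Let $q_{AB}$ be their metric, $\partial_\perp$ the unit normal derivative, and $N=(\nabla Z\cdot\nabla Z)^{-1/2}$ the lapse. Let $K$ and $\hat K_{AB}$ be the trace and tracefree part of their extrinsic curvature. The second of Eqs. (6) becomes

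$$
K=p/N+k,\qquad k\equiv\partial_\perp\ln N. \tag{7}
$$

Since $\partial p/\partial\bar Z=-2M^2/\Lambda^2$ and $\partial p/\partial Z=-p^2/2$, the first gives $R_{\perp\perp}=-\partial_\perp p/N-p^2/2N^2$. We compare this with the identity $R_{\perp\perp}=-\partial_\perp K-K_{AB}K^{AB}-\nabla_q^2N/N$ and use Eq. (7). All terms containing $p$ cancel, leaving

$$
\partial_\perp k+\tfrac12k^2+\hat K_{AB}\hat K^{AB}+\nabla_q^2N/N=0. \tag{8}
$$

We call a solution *chiral* if $N=1$ and $\hat K_{AB}=0$. For such a solution,

$$
\gamma=dZ^2+4e^u\,dw\,d\tilde w,\qquad p=u_Z,\qquad u_{w\tilde w}+(e^u)_{ZZ}=0. \tag{9}
$$

The last relation is the Toda equation. It is the Gauss equation of the foliation, which says that $q_{AB}$ has scalar curvature $p_Z+p^2$. The other components of the first of Eqs. (6) hold identically, and the equation for $\bar Z$ follows from the Bianchi identity.

The Kerr metric is chiral. To display this, set

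$$
x=r-M,\quad y=\cos\theta,\quad b=ia,\quad d^2=M^2+b^2,\quad \Delta=x^2-d^2,\quad S=1-y^2,
$$

so that the horizon is at $x=d$. Then

$$
\begin{gathered}
Z=x-by,\qquad \bar Z=x+by,\qquad \Lambda_0=\Delta+b^2S,\qquad e^{u_0}=\Delta S,\\
2w=X+i\phi,\qquad 2\tilde w=X-i\phi,\qquad dX=dy/S+b\,dx/\Delta .
\end{gathered} \tag{10}
$$

In a perturbed chiral solution we define $(x,y,\psi)$ from $(Z,w,\tilde w)$ by the same relations. We write $u=u_0+U_Z$, and Eq. (9) holds if the potential $U$ satisfies

$$
U_{w\tilde w}+\partial_Z\big[e^{u_0}(e^{U_Z}-1)\big]=0. \tag{11}
$$

### C. The torque as a conserved flux

The angular momentum inside a timelike tube changes at the rate $\Theta(\partial_\psi)$, where $\Theta(\delta)$ is the boundary term per unit time in the variation of the action [20]. By the momentum constraint, this angular momentum differs from the horizon value by the integral of $\pi^{ij}\partial_\psi h_{ij}$ over a spatial slice with metric $h_{ij}$ and momentum $\pi^{ij}$.

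Both expressions have the form $\oint P\,\partial_\psi Q$, to which only the nonaxisymmetric parts of $P$ and $Q$ contribute. Through third order they therefore involve neither the third-order metric nor the axisymmetric part of the second-order metric. In particular, the difference between the two angular momenta is constant. Hence $\dot J=\Theta(\partial_\psi)$ for any stationary choice of tube and coordinates.

The four- and three-dimensional actions give boundary terms that differ by a total variation, which integrates to zero when $\delta=\partial_\psi$. We may thus use the three-dimensional one, continued analytically to a surface of constant $Z$:

$$
\begin{aligned}
16\pi\,\Theta(\delta)&=\oint\sqrt q\,\Big[(Kq^{AB}-K^{AB})\,\delta q_{AB}-\frac{2M^2}{N\Lambda^2}\,\delta\bar Z\Big]\\
&=\oint\Big[N^{-1}\delta(\sqrt q\,p)+k\,\delta\sqrt q-\sqrt q\,\hat K^{AB}\delta q_{AB}\Big].
\end{aligned} \tag{12}
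$$

The second line follows from Eq. (7).

We show in Sec. IV that the solution with $z_{ab}=0$ and $\bar z_{ab}\neq0$ is chiral. Equation (12) is then a total variation, so $\dot J$ has no term built from $\bar z$ alone. By conjugation it has none built from $z$ alone. It is therefore enough to compute the terms $z\bar z$ and $z\bar z\bar z$, which are linear in $z$.

Write $N=1+\nu$ to linear order in $z$, and define $V=\nu_Z$. Linearizing Eq. (8) about the chiral solution and then differentiating in $Z$ gives

$$
\nu_{w\tilde w}+e^uV_Z=0,\qquad V_{w\tilde w}+\partial_Z(e^uV_Z)=0. \tag{13}
$$

Thus $V$ is harmonic in the metric (9). By Eq. (11), so is $U_\psi$.

The last term of Eq. (12) does not contribute, because $\hat K_{AB}=O(z)$ and $\partial_\psi q_{AB}$ is pure trace on a chiral solution. The other two give $-\nu\,\partial_\psi(e^u)_Z+V\partial_\psi e^u$. We substitute $\partial_\psi(e^u)_Z=-U_{\psi w\tilde w}$, integrate by parts, and use Eq. (13). The part of the torque linear in $z$ is then

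$$
\mathcal F=\frac1{16\pi}\oint e^u\,(V\,\partial_ZU_\psi-U_\psi\,\partial_ZV)\,dX\,d\phi. \tag{14}
$$

This is the flux of the conserved current formed from two harmonic functions.

## III. Asymptotic form of the Ernst potential

A cubic term has meaning only after the tidal moments are defined to second order and the spin direction to first order. We take $J$ to be the angular momentum of the horizon, and $M$ the mass of the Kerr BH with the same $A$ and $J$. The remaining parameters are read from the field far from the hole.

When $M\to0$ at fixed $\mathbf a$, only the external spacetime remains. Through second order in the tide, its Ernst potential is a harmonic function on flat space. We require

$$
\Xi=\Xi_{\rm ext}+\frac{M}{|\mathbf x-i\mathbf a|}+O(M^2z,Mz^2),\qquad
\Xi_{\rm ext}=-\tfrac12z_{ab}(x^a+ia^a)(x^b+ia^b). \tag{15}
$$

The constant and linear terms of $\Xi_{\rm ext}$ describe the frame in which the hole is at rest. The worldline $\mathbf x=0$ has acceleration $-\nabla\,\mathrm{Re}\,\Xi_{\rm ext}$, and the frame rotates relative to gyroscopes at the rate $\nabla\,\mathrm{Im}\,\Xi_{\rm ext}$. Hence

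$$
\text{acceleration}=-a\,\mathcal Bs,\qquad \boldsymbol\Omega_{\rm frame}=-a\,\mathcal Es,\qquad \frac{d\tau}{dv}=1-\tfrac12a^2\,s\cdot\mathcal Es. \tag{16}
$$

The first two agree with the known force and precession of a Kerr BH [21]. The complex Weyl tensor of the external spacetime is $-\partial_{ab}\Xi+2\Xi\,\partial_{ab}\Xi+3\,\partial_{\langle a}\Xi\,\partial_{b\rangle}\Xi$ to this order, where angular brackets denote the symmetric tracefree part. On the worldline it equals

$$
z_{ab}-a^2\big[(s\cdot zs)\,z_{ab}+3(zs)_{\langle a}(zs)_{b\rangle}\big]. \tag{17}
$$

Equation (15) still allows redefinitions that vanish with $M$. We fix them by requiring the parametrization to respect two symmetries.

**(P) Reflection.** This is $(M,r,\cos\theta,\phi)\to(-M,-r,-\cos\theta,\phi+\pi)$ at fixed $\mathbf a$ and $z_{ab}$. It leaves $\mathbf x$ unchanged, and it expresses the fact that each power of $M$ in a weak-field expansion comes with an odd power of the distance. Absorption violates it, so we impose it only on the terms from which the parameters are read. These are the first-order terms that dominate the induced quadrupole, and the second-order terms that grow at least as $r^2$.

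**(I) Inversion.** This is $(M,z_{ab},\Xi)\to-(M,z_{ab},\Xi)$ at fixed $\mathbf a$ and $\gamma_{ij}$. It is an exact symmetry of Eqs. (6). Parra-Martinez and Podo [10] used its static version to constrain nonlinear Love numbers.

Any covariant redefinition that is polynomial in $M$ and $\mathbf a$ has the form $\delta z\sim(a^2,aM,M^2)\,zz$ or $\delta\mathbf a\sim(a^2,aM,M^2)\,z\mathbf a$, where each factor $z$ may also be $\bar z$. It violates (P) if it is odd in $M$, and (I) if it is even. The two conditions therefore leave no free constant.

## IV. The full potentials

### A. Separated modes

On functions proportional to $e^{im\psi}$, define

$$
D_-=\partial_x,\qquad D_+=\partial_x+2bm/\Delta,\qquad L_\pm=\partial_y\pm m/S .
$$

Equation (10) gives

$$
\partial_Z=\frac{\Delta D_\pm-bSL_\pm}{\Lambda_0},\qquad
\partial_w=\frac{\Delta S}{\Lambda_0}(bD_++L_+),\qquad
\partial_{\tilde w}=\frac{\Delta S}{\Lambda_0}(bD_-+L_-), \tag{18}
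$$

where the two forms of $\partial_Z$ are equal.

The background Laplacian is given by $\Lambda_0\nabla^2=D_-\Delta D_++L_-SL_+$, which separates in spherical harmonics. For each $(\ell,m)$, the radial solution that is smooth at the horizon is a polynomial of degree $\ell$. The other solution behaves as $(x-d)^{-bm/d}$, or as a logarithm when $m=0$.

Taking $s$ along the third axis, we associate with a symmetric tracefree tensor $c_{ab}$ the $\ell=2$ solution

$$
H[c]=\sum_{m=-2}^2c_mR_m(x)Y_m(y)e^{im\psi},\qquad R_m=x^2+bmx-\tfrac13(d^2-b^2m^2). \tag{19}
$$

Here $Y_0=y^2-\frac13$, $Y_{\pm1}=y\sqrt S$, $Y_{\pm2}=S$, and

$$
c_0=\tfrac32c_{33},\qquad c_{\pm1}=c_{13}\mp ic_{23},\qquad c_{\pm2}=\tfrac14(c_{11}-c_{22}\mp2ic_{12}).
$$

At $M=0$ one has $H[c]=c_{ab}(x^ax^b+\frac13a^aa^b)$, $Z=|\mathbf x-i\mathbf a|$ and $Z\partial_Z=(\mathbf x-i\mathbf a)\cdot\nabla$.

### B. First order

The first-order potentials are

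$$
U_1=-\frac M2H[\bar z],\qquad V_1=-\frac6MH[z]. \tag{20}
$$

To verify the first, note that $p=u_Z$ is equivalent to $\bar\Xi=(Z-2/u_Z)/M$. As $M\to0$, the perturbation of $\bar\Xi$ tends to $Z^2\partial_Z^2U_1/2M=\bar\Xi_{\rm ext}$, with corrections of order $M^2$. This agrees with Eq. (15). Appendix B shows that the perturbation changes neither $A$ nor $J$.

The perturbation proportional to $z$ is the complex conjugate of this one. Its potential $V_1$ is harmonic and smooth (Appendix A), so it is a sum of polynomial modes. The chiral perturbation has $\delta\bar Z=-\Lambda_0^2\,\partial_Z^2U_1/2M^2$ and $\delta u=\partial_ZU_1$. It follows that the large-$x$ expansion of $MV_1$ starts at $x^2$ and has coefficients polynomial in $a$ and $M^2$.

By dimensional analysis, the terms of order $x^2$ and $x$ cannot contain $M$. These terms fix the $\ell=2$ and $\ell=1$ amplitudes, which can therefore be found at $M=0$. There $\delta Z=-Z^2\Xi_{\rm ext}/M$ and $\nu=-\partial_Z\delta Z$, so that

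$$
MV_1=\partial_Z^2(Z^2\Xi_{\rm ext})=-6z_{ab}\big(x^ax^b+\tfrac13a^aa^b\big).
$$

This gives the second of Eqs. (20) up to a constant, which carries no flux.

### C. Second order

In this subsection $u$ denotes $u_0$. Let $h$ and $h'$ be smooth harmonic modes with the same $\ell$. At second order, Eqs. (11) and (13) both reduce to the $Z$ derivative of

$$
\mathcal LF=-h_Zh'_Z,\qquad \mathcal L\equiv\partial_Z^2+e^{-u}\partial_w\partial_{\tilde w}. \tag{21}
$$

For $0\le n\le\ell$, define

$$
\alpha_n=\frac{(\ell-n)!}{(\ell+n)!}D_+^nL_+^nh,\qquad \beta_n=\frac{(\ell-n)!}{(\ell+n)!}D_-^nL_-^nh'. \tag{22}
$$

We claim that Eq. (21) is solved by

$$
F(h,h')=\sum_{n=1}^{\ell}(-1)^n\,n\,e^{nu}\alpha_n\beta_n, \tag{23}
$$

which is polynomial in $x$ and smooth on the sphere.

To prove this, differentiate the separated equations $n$ times. With $k_n=(\ell-n)(\ell+n+1)$, one finds

$$
D_\mp\Delta^{n+1}D_\pm^{n+1}R=k_n\Delta^nD_\pm^nR,\qquad L_\mp S^{n+1}L_\pm^{n+1}Y=-k_nS^nL_\pm^nY .
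$$

Set $\hat\alpha_n=e^{nu}\alpha_n$. These identities and Eq. (18) give, for $n<\ell$,

$$
\partial_Z\hat\alpha_{n+1}=e^{nu}\partial_w\alpha_n,\qquad \partial_{\tilde w}\hat\alpha_{n+1}=-e^{(n+1)u}\partial_Z\alpha_n. \tag{24}
$$

The $\beta_n$ obey the same relations with $w\leftrightarrow\tilde w$. For them the relations also hold at $n=\ell$ with $\beta_{\ell+1}=0$, because $D_-^{\ell+1}R=L_-^{\ell+1}Y=0$.

Fix $n$ with $1\le n\le\ell$ and drop the index. The integrability conditions of these relations are

$$
\mathcal L\hat\alpha=(n-1)u_Z\hat\alpha_Z+ne^{-u}u_w\hat\alpha_{\tilde w},\qquad
\mathcal L\beta=-(n+1)u_Z\beta_Z-ne^{-u}u_w\beta_{\tilde w}.
$$

The product rule then yields

$$
\begin{aligned}
n\,\mathcal L(\hat\alpha\beta)={}&ne^{-u}(\hat\alpha_w-nu_w\hat\alpha)\beta_{\tilde w}+(n+1)(\hat\alpha_Z-nu_Z\hat\alpha)\beta_Z\\
&+(n-1)\hat\alpha_Z(\beta_Z+nu_Z\beta)+ne^{-u}\hat\alpha_{\tilde w}(\beta_w+nu_w\beta).
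\end{aligned} \tag{25}
$$

The first line is

$$
G_n\equiv ne^{(n-1)u}\,\partial_w\alpha_n\,\partial_{\tilde w}\beta_n+(n+1)e^{nu}\,\partial_Z\alpha_n\,\partial_Z\beta_n,
$$

and by Eq. (24) the second line is $G_{n-1}$. The alternating sum telescopes to $\mathcal LF=-G_0+(-1)^\ell G_\ell$. Since $G_0=h_Zh'_Z$ and $G_\ell=0$, the claim follows.

The second-order potentials are therefore

$$
U_2=\tfrac12\mathcal S(U_1,U_1),\qquad V_2=\mathcal S(U_1,V_1),\qquad
\mathcal S(h,h')\equiv\tfrac12\partial_Z\big[F(h,h')+F(h',h)\big], \tag{26}
$$

up to homogeneous solutions.

### D. Boundary conditions

The potentials (26) have a simple pole on the ergosurface $\Lambda_0=0$. Appendix A shows that this is a coordinate effect and that they describe smooth perturbations. Any homogeneous addition must then consist of polynomial modes. Those with $\ell\ne2$ drop out of the flux by orthogonality, so only the $\ell=2$ amplitudes remain to be fixed.

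The function $R_me^{im(\psi-\phi)}$ obeys a radial equation that is even in $x$, so its large-$x$ series is even up to $O(x^{-3})$. The reflection (P) sends $Z\to-Z$ and $(D_\pm,L_\pm)\to-(D_\mp,L_\mp)$. Up to relative order $x^{-5}$, it therefore preserves $H$, exchanges $F(h,h')$ with $F(h',h)$, and reverses the sign of $\mathcal S$.

Because $u$ and $N$ are invariant under both symmetries, (P) requires $U$ and $V$ to be odd, and (I) requires them to be invariant. Equations (20) and (26) meet both conditions, since $H$ and $\mathcal S$ depend on $M$ only through $M^2$. An added term $H[c]$, with $c$ quadratic in the tide, would need $c$ to be odd in $M$ by (P) and even by (I). It is therefore absent. The same argument excludes a quadrupolar term of order $\bar z\bar z$ in $V$, so the solution with $z=0$ can be taken to be chiral, as stated in Sec. II C.

Finally, $U_2$ and $V_2$ carry one more power of $M$ than $U_1$ and $V_1$. They do not alter Eq. (15).

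## V. The fluxes

### A. Reduction to the horizon

The flux (14) can be computed on a sphere of constant $x$. There it reads $16\pi\mathcal F=\oint(V\,j[U_\psi]-U_\psi\,j[V])\,d\Omega$, with

$$
j[h]=a\,h_\psi+\Delta\big[h_x+(e^{U_Z}-1)h_Z\big].
$$

The integrand is rational in $x$. It is nonsingular on the sphere unless $x$ lies on one of the real segments $d\le|x|\le M$. The flux is therefore constant on the rest of the complex $x$ plane, and we may let $x$ approach $d$ from below.

In that region $|\Lambda_0|=|\Delta|+a^2S$. The $\psi$ average of $P\,\partial_\psi Q$ is $O(S)$ for smooth $P$ and $Q$. After this average, the terms proportional to $\Delta$ are $O(|\Delta|S/\Lambda_0^2)$ and the others are $O(S/|\Lambda_0|)$. Both are bounded, and the former tend to zero pointwise. Dominated convergence gives

$$
\mathcal F=-\frac a{8\pi}\oint_{x=d}U_\psi V_\psi\,d\Omega. \tag{27}
$$

### B. The torque

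Let $\bar R_m\equiv R_m(d)=(d+bm)(2d+bm)/3$, where the bar now only marks the horizon value. Inserting Eq. (20) in Eq. (27) gives the quadratic torque

$$
-\frac{M^5\chi}{45}\sum_\pm\Big[(4-3\chi^2)|z_{\pm1}|^2+64(1+3\chi^2)|z_{\pm2}|^2\Big].
$$

This equals Eq. (2), which checks the sign and normalization of the method against [2].

For the next order, define the cubic form

$$
C(c)=a\oint_{x=d}\partial_\psi H\;\partial_\psi\mathcal S(H,H)\,d\Omega,\qquad H=H[c],
$$

and let $C(\cdot,\cdot,\cdot)$ be the associated symmetric trilinear form. By Eqs. (20) and (26), the cubic part of Eq. (27) is $-(3/16\pi)(M^2/4)(-6/M)\,C(\bar z,\bar z,z)$. Adding its conjugate gives

$$
\dot J^{(6)}=\frac{9M}{16\pi}\,\mathrm{Re}\,C(\bar z,\bar z,z). \tag{28}
$$

On the horizon, $\partial_Z=-L_-/b$ and

$$
\Delta D_+R_m=2bm\bar R_m,\quad \Delta^2D_+^2R_m=4bm(bm-d)\bar R_m,\quad D_-R_m=2d+bm,\quad D_-^2R_m=2 .
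$$

We insert Eq. (23) and integrate $L_-$ by parts. There is no boundary term, because $Y_m$ vanishes at the poles for $m\ne0$. The result is

$$
C=\frac{\pi a}{18}\sum_{m_1+m_2+m_3=0}c_{m_1}c_{m_2}c_{m_3}\;m_1m_3^2\,\bar R_{m_1}\bar R_{m_3}\big[(bm_1-d)I_2-2(2d+bm_2)I_1\big], \tag{29}
$$

where

$$
I_n=\int_{-1}^1S^n\,(L_+^nY_{m_1})(L_-^nY_{m_2})(L_-Y_{m_3})\,dy .
$$

The integrands are polynomials. They follow from

$$
L_\pm Y_1=\frac{(1\mp y)(1\pm2y)}{\sqrt S},\quad L_\pm^2Y_1=\pm\frac{2(1\mp y)}{\sqrt S},\quad L_\pm Y_2=\pm2(1\mp y),\quad L_\pm^2Y_2=\frac{2(1\mp y)^2}{S},
$$

together with $L_\pm^nY_{-m}=L_\mp^nY_m$. Only triples with $m_1m_3\neq0$ contribute:

| $(m_1,m_2,m_3)$ | $15I_1$ | $15I_2$ |
|---|---|---|
| $(1,0,-1)$ | $-8$ | $32$ |
| $(2,0,-2)$ | $-64$ | $256$ |
| $(1,1,-2)$ | $8$ | $-128$ |
| $(1,-2,1)$ | $8$ | $160$ |
| $(-2,1,1)$ | $-56$ | $128$ |

Reversing all three $m_i$ reverses the sign of both integrals.

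For $(m,0,-m)$ we have $I_2=-4I_1$, so the summand is $-4bm^4I_1\bar R_m\bar R_{-m}\,c_0c_mc_{-m}$. This is odd in $m$, and these terms cancel in pairs.

The last three rows give the coefficient of $c_1^2c_{-2}$ in the sum:

$$
\frac{32}5\bar R_1\big[(2d-3b)\bar R_{-2}-2(d-b)\bar R_1\big]=-\frac{64}9\,b\,(d^2-b^2)(4d^2-b^2). \tag{30}
$$

The coefficient of $c_{-1}^2c_2$ is its negative.

Equation (30) is even in $d$, although the three separate contributions are not. This is a check on the second-order solution, because the conserved flux could equally have been evaluated on the inner horizon $x=-d$.

Now $d^2-b^2=M^2$ and $4d^2-b^2=4M^2-3a^2$. Also

$$
c_1^2c_{-2}-c_{-1}^2c_2=i\,T(c),\qquad T(c)\equiv s\cdot(cs\times c^2s),
$$

as one sees by rotating about $s$ until $c_{23}=0$, when both sides equal $ic_{13}^2c_{12}$. Therefore

$$
C(c)=\frac{32\pi}{81}\,a^2M^2(4M^2-3a^2)\,T(c). \tag{31}
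$$

For the symmetric trilinear form of $T$,

$$
\mathrm{Re}\,T(\bar z,\bar z,z)=T(\mathcal E,\mathcal E,\mathcal E)+T(\mathcal E,\mathcal B,\mathcal B)=T_E+T_B .
$$

Substituting Eq. (31) in Eq. (28) gives Eq. (3).

### C. Area and mass

On the event horizon, choose coordinates in which the generator is $\partial_v+\Omega_H\partial_\psi$ and the surface gravity $\kappa$ is uniform, apart from axisymmetric second-order terms. Nonaxisymmetric deviations can be gauged away because $m\Omega_H\ne0$ [13].

The expansion is then of second order. The shear $\sigma_{AB}$ is the tracefree part of $\frac12\Omega_H\partial_\psi g_{AB}$, where $g_{AB}$ is the horizon metric, again up to axisymmetric second-order terms. Through third order, the integrated Raychaudhuri and Damour equations read

$$
\kappa\dot A=\oint\sigma_{AB}\sigma^{AB}\,dA,\qquad 16\pi\dot J=-\oint\sigma^{AB}\partial_\psi g_{AB}\,dA .
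$$

Hence $\kappa\dot A=-8\pi\Omega_H\dot J$. Appendix B shows that $\Omega_H/\kappa$ keeps its Kerr value $a/d$ at first order, which gives $\dot A$ in Eq. (1). The Kerr relation between $M$, $A$ and $J$ then gives $\dot M=0$.

## VI. The slow-rotation limit

Equation (3) has no term linear in $\chi$. An exact solution provides a consistency check of this fact.

To first order in $\chi$, the hole responds like a nonrotating one in a tide that turns at the rate $-\Omega_H$. For a nonrotating hole, the only possible cubic electric term in the heating rate is $\mathcal E_{ab}\dot{\mathcal E}_{bc}\dot{\mathcal E}_{ca}$, and an axisymmetric tide suffices to determine its coefficient.

At fixed area, the axisymmetric distorted BH of Geroch and Hartle [22] has horizon metric $4M^2(e^{2\lambda}d\theta^2+e^{-2\lambda}\sin^2\theta\,d\phi^2)$. The function $\lambda$ is exactly linear in the amplitude of the external Weyl potential, and this amplitude obeys (P) and (I). Under a slow change of the tide, the shear is proportional to $\dot\lambda$. The heating rate is thus exactly quadratic, in agreement with Eq. (3).

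## VII. Applications

### A. General environments

For an electric tide with eigenvalues $e_i$, and spin components $s_i$ along the principal axes,

$$
T_E=s_1s_2s_3\,(e_1-e_2)(e_2-e_3)(e_3-e_1). \tag{32}
$$

The effect requires a triaxial tide and a spin that lies in no principal plane. Unlike Eq. (2), it changes sign when the spin is reversed. Reversing the spin also reverses the frame rotation in Eq. (16).

No polynomial change of conventions removes this term. Redefinitions even in $M$ add only odd powers of $\chi$. For an electric tide there are two redefinitions odd in $M$: one has $\delta s\propto aM\,s\times\mathcal Es$, and the other has $\delta\mathcal E$ proportional to $aM$ times an infinitesimal rotation of $\mathcal E^2$ about $s$. Each changes only $E_2$ in Eq. (2). They shift the coefficient of $T_E$ by a multiple of $\chi^2(4+17\chi^2)$, which cannot cancel $\chi^2(4-3\chi^2)$.

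In a slowly varying environment, each time derivative or extra multipole index costs a factor $M/\mathcal R$. The cubic terms at order $M^7/\mathcal R^6$ thus involve only the undifferentiated quadrupole moments. They are given by Eq. (3), provided that time derivatives and higher multipoles are defined so as to vanish for the field (15).

If an electric tide is instead constant in an inertial frame, the spin precesses according to Eq. (16). Then $T_E=\dot E_2/2a$, which averages to zero over a precession cycle.

### B. Black hole in a binary system

Consider a companion of mass $M_{\rm ext}$ at distance $r_{12}$ in the direction $n^a$. Cubic terms are then of relative order $M^2M_{\rm ext}/r_{12}^3$, which is three post-Newtonian (PN) orders beyond the leading horizon flux.

The leading tide is $\mathcal E_{ab}=(M_{\rm ext}/r_{12}^3)(\delta_{ab}-3n_an_b)$. It has two equal eigenvalues, so $T_E=0$, while $T_B$ is of higher PN order. Equation (3) therefore contributes nothing at relative 3PN order, for any spin direction, mass ratio or eccentricity.

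For aligned spins, reflection in the orbital plane leaves only the $m=0,\pm2$ parts of $\mathcal E_{ab}$ and the $m=\pm1$ parts of $\mathcal B_{ab}$, so $T_E=0$. On a circular orbit, $\mathcal Bs$ lies along $n$, which is an eigenvector of $\mathcal E$, so $T_B=0$ as well. In these cases the cubic corrections arise entirely from passing to the frame and moments of Sec. III. No new dissipation coefficient is needed.

## VIII. Conclusions

We have extended the horizon fluxes of a Kerr BH beyond linear perturbation theory. The torque through cubic order follows from the two potentials $U$ and $V$, whose second-order parts are given by the finite sum (23). The result, Eqs. (1)–(4), holds for every subextremal spin and contains no undetermined constant.

We have not recomputed the bilinear terms of order $M^7/\mathcal R^6$, which involve time derivatives and higher multipoles and belong to linear theory [6,7]. A complete relative-3PN flux for a binary also requires the tidal moments at that order, in the convention of Sec. III. That matching calculation remains to be done.

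## Appendix A: Regularity

**The chiral metric.** Let $\Phi=\Phi_0+U$ satisfy $\Phi_Z=u$ and $\Phi_{w\tilde w}+(e^u)_Z=0$. For Kerr, $\partial_w\Phi_0=-2xy$. Set $\zeta=Z+M$ and $W=1/f=\zeta(\zeta u_Z-2)/2M$. The twist equation is (compare [15])

$$
d\mathcal A=(W_w\,dw-W_{\tilde w}\,d\tilde w)\wedge dZ-2\zeta^2\partial_Z(We^u/\zeta^2)\,dw\wedge d\tilde w .
$$

It is solved by

$$
dt+\mathcal A=dt'-W\,dZ+\mu\,dw,\qquad \mu=-(\zeta^2u_w-2\zeta\Phi_w+2\Gamma)/M, \tag{A1}
$$

where $\Gamma_Z=\Phi_w$ and $\Gamma_{\tilde w}=-e^u$. For Kerr, $t'=v-by$. The metric becomes

$$
ds^2=-W^{-1}(dt'+\mu\,dw)^2+2\,dZ\,(dt'+\mu\,dw)+4We^u\,dw\,d\tilde w .
$$

On the future horizon, away from its poles, $w$, $e^ud\tilde w$, $W$ and $\mu$ are smooth in ingoing coordinates. Hence so is the metric. There is no NUT string, because the flux of $d\mathcal A$ depends only on the area $\oint e^u$, which Eqs. (20) and (26) leave unchanged.

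**The ergosurface.** Replace $Z$ by the coordinate $\rho=u-2\ln Z$. The Legendre transform $\hat\Phi=\Phi-2Z\ln Z+2Z-Z\rho$ obeys $\hat\Phi_\rho=-Z$ and $\hat\Phi_w=\Phi_w$. In Kerr, $\partial_Z\rho=2M^2/Z\Lambda_0$, and $(\rho,w,\tilde w)$ are regular coordinates across $\Lambda_0=0$. The perturbation of $\hat\Phi$ is

$$
\hat U=U_1+U_2-\frac{Z\Lambda_0}{4M^2}(\partial_ZU_1)^2. \tag{A2}
$$

For smooth $h$, the leading pole of $\Lambda_0\nabla^2(h/\Lambda_0^n)$ is

$$
4n(n+1)M^2a^2S\,h/\Lambda_0^{n+2}. \tag{A3}
$$

The source of $\Lambda_0\nabla^2U_2$ has leading pole $2a^2SZ(\Lambda_0\partial_ZU_1)^2/\Lambda_0^3$. Comparison with Eq. (A3) shows that the simple pole of $U_2$ is cancelled by the last term of Eq. (A2). Thus $\hat U$ is a polynomial, and $Z$, $\Phi_w$, $e^u$ and $\Gamma$ are smooth functions of $(\rho,w,\tilde w)$.

The only remaining singular factor is $W=\zeta^2/2MZ_\rho+\zeta/Z$. Since $u_w=-Z_w/Z_\rho$, Eq. (A1) gives $dt+\mathcal A=W(Z_w\,dw-Z_{\tilde w}\,d\tilde w)$ plus a smooth form. The potentially singular part of the metric is then $4W(Z_wZ_{\tilde w}+e^u)\,dw\,d\tilde w$. This is smooth too, because in these coordinates the Toda equation reads

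$$
(Z_wZ_{\tilde w}+e^u)/Z_\rho=-\hat\Phi_{w\tilde w}-2e^u/Z .
$$

The two poles of the horizon have codimension greater than one, so they cannot carry a singularity of these analytic fields.

**The potential $V$.** In a smooth stationary spacetime, $N^{-2}$ is a constant times $\zeta^4$ times the square of the self-dual Killing two-form [17]. Hence $\nu$ is smooth. Equation (13) gives $\nabla^2\nu=pV$, or

$$
V=\frac{(Z+M)(\bar Z+M)}{2\bar Z}\,\Box\nu ,
$$

so $V$ must be smooth as well.

In the regular coordinates, the second-order part of our $V$ is a polynomial divided by a power of $\Lambda_0$. It solves the background wave equation with a smooth source. By Eq. (A3) it has no pole, as required.

## Appendix B: Mass, spin and surface gravity at first order

Only the axisymmetric part of $U_1$ could change $A$, $J$ or $\Omega_H/\kappa$ at first order.

Let $\eta$ be $\partial_t$ or $\partial_\phi$. The perturbation of the charge associated with $\eta$ equals, up to sign, the symplectic flux per unit time between the given perturbation and the Lie derivative of the metric along $t\eta$ [23]. That Lie derivative is stationary and axisymmetric. It amounts to changing the Killing vector in Eq. (5), so its potential $V$ is smooth.

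The steps leading from Eq. (12) to Eq. (14) give this symplectic flux as

$$
\frac{\Delta}{16\pi}\oint(V\,\partial_xU_1-U_1\,\partial_xV)\,d\Omega .
$$

It is independent of $x$ and vanishes at the horizon. Both charges are therefore unchanged, and the first law gives $\delta A=0$.

In an axisymmetric chiral solution, $\varpi^2=e^u$ is minus the Gram determinant of the two Killing vectors. On the horizon,

$$
-\kappa^2/\Omega_H^2=\gamma^{ij}\partial_i\varpi\,\partial_j\varpi=\tfrac14\big(e^uu_Z^2+u_X^2\big).
$$

Both $e^u$ and the vector field $\partial_X$ are proportional to $\Delta$. The smooth perturbation $\partial_ZU_1$ of $u$ therefore does not change this limit, and $\Omega_H/\kappa=a/d$.
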